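\documentclass{iopart}

\usepackage{iopams}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\bf R}}
\newcommand{\K}{{\bf K}}
\newcommand{\G}{{\bf G}}
\newcommand{\av}{{\bf a}}
\newcommand{\ev}{{\bf e}}
\newcommand{\E}{{\rm E}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\paper[Zeno effect and Zeno freezing on corrugated surfaces]
{Quantum Zeno effect and Zeno freezing of interacting adsorbates on
corrugated surfaces}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The influence of adsorbate collisions on the intermediate scattering
function is studied for corrugated surfaces within the two-bath model,
with no Gaussian approximation and no expansion in the corrugation. At
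high surface temperatures, the broadening previously attributed to the
anti-Zeno effect is shown to occur in the classical limit and to be at most
linear in the friction. For cosine-type corrugations, any temperature and
any bath spectrum, collisions always slow down the decay when it is averaged
over time windows up to the coherence time. At zero temperature and Ohmic
friction $\eta$, this Zeno effect becomes complete. With
$\alpha=m\eta a^2/2\pi\hbar$, where $a$ is the lattice spacing, we prove that
no periodic potential can freeze the adsorbate if $\alpha<1$. With one
adsorption site per cell, freezing occurs at large enough $\alpha$, and at
every $\alpha>1$ if the corrugation is deep enough. This establishes the
Schmid transition rigorously, with its exact threshold in the limit of deep
corrugation.
\end{abstract}

\section{Introduction}
\label{sec1}

An adsorbate moving on a surface is never isolated. The substrate and the
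other adsorbates keep a record of its position, and their action can be
regarded as a continuous, non-selective measurement. Frequent measurements
may slow down a quantum evolution, which is the quantum Zeno effect (QZE)
\cite{misra}, or speed it up, which is the anti-Zeno effect (AZE)
\cite{kofman}. Surface diffusion is a natural place to ask which of the two
occurs. The measurement rate can be changed through the coverage, and
spin-echo experiments follow the decay through a polarization proportional
to the intermediate scattering function,
\be
 I(\K,t)=\langle e^{-i\K\cdot\R(0)}e^{i\K\cdot\R(t)}\rangle
 =\int S(\K,\omega)\,e^{i\omega t}\,d\omega .
 \label{isf}
\ee
Here $\R$ is the adsorbate position, $\K$ the parallel wave-vector transfer
and $S$ the dynamic structure factor.

Pe\~nate-Rodr\'{\i}guez {\it et al} \cite{penate} posed this question within
the two-bath model \cite{twobath}. The friction is then
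$\eta=\gamma+\lambda$, with $\gamma$ due to the substrate and $\lambda$ to
collisions. They concluded that there is no QZE for Ohmic friction, and that
the broadening of the quasi-elastic peak of Na on Cu(001) with coverage is an
AZE. Their treatment of corrugated surfaces is Markovian, neglects a
commutator and uses a Gaussian approximation with fitted parameters.
Tunneling and non-Ohmic baths were left open. Later work has provided
non-Markovian solutions for linear forces \cite{townsend}, memory equations
for hopping adlayers \cite{miret} and general criteria for the Zeno response
\cite{greenfield,chen}. We know of no exact result on how (\ref{isf}) depends
on $\lambda$ for a quantum adsorbate on a corrugated surface.

At zero temperature this problem meets an older one. Renormalization-group
arguments \cite{schmid,fisher} predict that Ohmic friction localizes a particle
of mass $m$ in a cosine potential of period $a$ when
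\be
 \alpha=\frac{m\eta a^2}{2\pi\hbar}
 \label{alpha}
\ee
exceeds one. This Schmid transition is still debated in the context of
Josephson junctions. Its existence has been questioned \cite{murani}, and
some calculations find a phase boundary that bends into the region $\alpha<1$
\cite{masuki,daviet}. Paris {\it et al} \cite{paris} have argued, by mapping
the line $\alpha=1$ onto a conformally invariant fermion model, that the
boundary does not move; see also \cite{capone,paris2}. The closest rigorous
results concern discrete-time chains of heights with inverse-square
interactions. Integer-valued chains are delocalized at small coupling
\cite{kjaer,garban} and localized at large coupling \cite{fz}, and the first
statement extends to cosine potentials \cite{garban}. To our knowledge, neither
delocalization for all $\alpha<1$ at arbitrary corrugation nor localization
down to $\alpha=1$ has been proved. Both are proved here, the second for deep
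corrugations, in continuous time and for two-dimensional potentials of general
shape. This is our main result.

This work is arranged as follows. Section~\ref{sec2} introduces the model, the
observable and two basic inequalities. Section~\ref{sec3} analyzes the
dependence on $\lambda$, first at high and then at arbitrary surface
temperatures. Section~\ref{sec4} deals with the freezing transition. The
conclusions and some open questions are given in Section~\ref{sec5}.

\section{General framework for the QZE and AZE}
\label{sec2}

Let $V$ be a smooth potential, periodic on a two-dimensional Bravais lattice
$\Lambda$ whose shortest vector $\av$ has length $a$. The Hamiltonian is
\be
 H=\frac{{\bf p}^2}{2m}+V(\R)+\sum_j\left[\frac{{\bf p}_j^2}{2m_j}
 +\frac{m_j\omega_j^2}{2}({\bf q}_j-\R)^2\right],
\ee
where $j$ runs over both baths. The friction kernel has the Laplace transform
$\hat\eta(z)=\hat\gamma(z)+\lambda\hat\kappa(z)$, with $\hat\kappa>0$. Ohmic
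friction corresponds to $\hat\gamma=\gamma$ and $\hat\kappa=1$. We treat
$\lambda$ as a parameter independent of the temperature $T$. We speak of a QZE
(AZE) when raising $\lambda$ slows down (speeds up) the decay. This is the
response criterion of \cite{greenfield,chen}, and the one by which the AZE was
identified in \cite{penate}.

Let $\beta=1/k_BT$ and let $t_c=\hbar\beta$ be the coherence time. Eliminating
the oscillators \cite{weiss} gives a probability measure on $t_c$-periodic paths
in imaginary time, with weight
\be
\fl
 \exp\left[-\frac12(\R,Q\R)-\frac1\hbar\int_0^{t_c}V(\R(\tau))\,d\tau\right],
 \qquad
 Q(\nu)=\frac m\hbar\left[\nu^2+|\nu|\,\hat\eta(|\nu|)\right].
 \label{weight}
\ee
Here $(f,g)=\int_0^{t_c}f\cdot g\,d\tau$, and $Q$ multiplies the Fourier
component of frequency $\nu_n=2\pi n/t_c$ by $Q(\nu_n)$. The centroid of the
path is integrated over one unit cell. Averages and probabilities are denoted
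by $\E$ and $\Pr$, and the subscript $0$ refers to the flat surface, $V=0$.

Our observables are
\be
\fl
 P(\K,\tau)=\E\cos\K\cdot[\R(\tau)-\R(0)]=I(\K,i\tau),\qquad
 s(\tau)=\E|\R(\tau)-\R(0)|^2 ,
\ee
for $0<\tau\le t_c/2$. Detailed balance and time reversal give
$S(\K,-\omega)=e^{-\omega t_c}S(\K,\omega)$, so that
\be
\fl
 P(\K,\tau)=\int S(\K,\omega)\,
 \frac{\cosh\omega(t_c/2-\tau)}{\cosh(\omega t_c/2)}\,d\omega
 =\int_{-\infty}^\infty W_\tau(t)\,{\rm Re}\,I(\K,t)\,dt ,
 \label{window}
\ee
where
\be
 W_\tau(t)=\frac1{t_c}\,\frac{\sin(\pi\tau/t_c)\cosh(\pi t/t_c)}
 {\sinh^2(\pi t/t_c)+\sin^2(\pi\tau/t_c)} .
\ee
Thus $P$ is the measured real-time polarization, averaged over a positive,
normalized window of width of order $\tau$. By (\ref{window}), $P$ decreases
with $\tau$. Letting $\K\to0$ shows that $s$ increases with $\tau$. At zero
temperature the window is a Lorentzian of arbitrary width, and $P(\K,\infty)$
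is the weight of the elastic line.

The two inequalities we need come from the standard trace argument for Gaussian
domination \cite{dls}. For a time-dependent lattice-periodic potential $U_\tau$,
let $Z[U]=\E_0\exp[-\hbar^{-1}\int U_\tau(\R(\tau))\,d\tau]$. Suppose that
$U_\tau=U_i$ during consecutive intervals of lengths $\tau_i$. For finitely many
oscillators, $Z[U]$ is proportional to ${\rm tr}\prod_ie^{-\tau_iH_i/\hbar}$,
where $H_i$ contains $U_i$ and tr is the Brillouin-zone average of the trace at
fixed total quasi-momentum. H\"older's inequality for traces gives
\be
 Z[U]\le\prod_iZ[U_i]^{\tau_i/t_c}.
 \label{holder}
\ee
This survives the limit of continuous baths, since the Gaussian measures
converge weakly and the integrand is bounded and continuous.

First take $U_\tau=V(\,\cdot+\psi(\tau))$, approximating the continuous path
$\psi$ by step functions. A constant translation does not change $Z$, so
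$Z[U]\le Z[V]$. By a change of variables, $Z[U]/Z[V]$ is the average of
$\exp[(\psi,Q\R)-\frac12(\psi,Q\psi)]$. Therefore
\be
 \E\,e^{Y}\le\exp\left(\frac12\E_0Y^2\right)
 \label{gd}
\ee
for every linear functional $Y=(\psi,Q\R)$ of finite flat-surface variance. In
particular $\E Y^2\le\E_0Y^2$, and
\be
 s(\tau)\le s_0(\tau)=\frac8{t_c}\sum_{n\ge1}\frac{1-\cos\nu_n\tau}{Q(\nu_n)} .
 \label{s0}
\ee
For Ohmic friction, using $1-\cos x\le\min(2,x)$ and bounding the sum by an
integral gives $s_0\le C(\hbar/m\eta)\ln(2+\eta\tau)$. Throughout, $c$ and $C$
denote positive constants independent of $\tau$ and $T$.

Second, let $V\ge0$ and write $Z[V]=e^{-\beta F}$. Take $U_\tau=0$ on a union
${\cal B}$ of intervals of total length $|{\cal B}|$, and $U_\tau=V$ elsewhere.
Then (\ref{holder}) gives
\be
 \E\exp\left[\frac1\hbar\int_{\cal B}V(\R(\tau))\,d\tau\right]
 \le e^{F|{\cal B}|/\hbar}.
 \label{chess}
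\ee

\section{Dependence of the scattering function on the collisional friction}
\label{sec3}

\subsection{High surface temperatures}
\label{sec31}

We start with the classical limit of the Markovian model of \cite{penate}. The
generator of the Langevin dynamics is ${\cal L}=A-\eta B$, with
\be
\fl
 A={\bf v}\cdot\nabla_\R-m^{-1}\nabla V\cdot\nabla_{\bf v},\qquad
 B={\bf v}\cdot\nabla_{\bf v}-(m\beta)^{-1}\nabla_{\bf v}^2 .
\ee
In the thermal scalar product, $A$ is antisymmetric and $B$ is symmetric and
non-negative. Assume that $V$ has an isolated minimum. Let $\K$ be commensurate
with the reciprocal lattice but not belong to it. Then $f=e^{i\K\cdot\R}$ is
periodic on a supercell and has zero mean.

On the supercell, $e^{t{\cal L}}$ decays exponentially on functions of zero mean
\cite{villani}, so $-{\cal L}u=f$ has a solution $u$. Reversing the velocity in
$u$ gives a solution $\tilde u$ of the adjoint equation. The function $I$ is
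real, and
\be
 \cT=\int_0^\infty I\,dt=\langle f,u\rangle=\eta\langle u,Bu\rangle
 =\eta\langle\tilde u,B\tilde u\rangle .
\ee
The mean decay rate $\Gamma=1/\cT$ equals the half-width of the quasi-elastic
peak when this is Lorentzian.

For two frictions, the resolvent identity reads
$\cT_1-\cT_2=(\eta_2-\eta_1)\langle\tilde u_1,Bu_2\rangle$. By the Schwarz
inequality,
$|\cT_1-\cT_2|/\sqrt{\cT_1\cT_2}\le|\eta_2-\eta_1|/\sqrt{\eta_1\eta_2}$, that is,
\be
 \frac{\eta_1}{\eta_2}\le\frac{\Gamma(\eta_2)}{\Gamma(\eta_1)}
 \le\frac{\eta_2}{\eta_1}\qquad(\eta_1<\eta_2).
 \label{slope}
\ee

Now let $\varphi\ge0$ be a smooth function of the energy, restricted to the bottom
of one well. Then $A\varphi=0$, and $\langle\varphi,f\rangle\ne0$ if its support
is small. From $\langle\varphi,f\rangle=\eta\langle\varphi,Bu\rangle$ we get
$\Gamma\le\eta\langle\varphi,B\varphi\rangle/|\langle\varphi,f\rangle|^2$.
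Similarly, $Bf=0$ and $BAf=Af$ give $1=\langle Af,Bu\rangle$, whence
$\Gamma\le K^2/m\beta\eta$. By (\ref{slope}), $\Gamma/\eta$ is non-increasing and
$\eta\Gamma$ is non-decreasing. Both are bounded, so
\be
 \Gamma\sim b_1\eta\quad(\eta\to0),\qquad \Gamma\sim b_2/\eta\quad(\eta\to\infty),
\ee
with $0<b_1,b_2<\infty$.

This is Kramers' turnover \cite{kramers} for the quasi-elastic peak. Related
bounds are known for diffusion coefficients \cite{avellaneda,hairer}. Since
$\hbar$ does not appear, a broadening with coverage is not by itself evidence of
a quantum effect. Moreover, if $\lambda$ is proportional to the coverage $\theta$,
(\ref{slope}) gives the parameter-free test
$\Gamma(\theta_2)/\Gamma(\theta_1)\le\theta_2/\theta_1$ for $\theta_2>\theta_1$.
For the coverages $0.064$ and $0.106$ considered in \cite{penate}, the ratio
cannot exceed $1.66$.

\subsection{Arbitrary surface temperatures}
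\label{sec32}

We now return to the quantum model, with arbitrary bath spectra. We call a
corrugation {\it cosine-type} if, up to a constant,
\be
 V(\R)=-\sum_\G V_\G\cos\G\cdot\R,\qquad V_\G\ge0 ,
\ee
where $\G$ runs over the reciprocal lattice. The usual square and triangular
cosine potentials are of this type.

We use Ginibre's duplication method \cite{ginibre}, as applied to sine-Gordon
fields by Fr\"ohlich and Park \cite{park}. Keep at first a finite number of
Fourier components. The averages converge when this cutoff is removed, since $V$
is bounded and continuous. Write two independent paths as $\R=\R_++\R_-$ and
$\R'=\R_+-\R_-$. On the flat surface, $\R_+$ and $\R_-$ can be taken independent
and identically distributed. Indeed, the Gaussian forms separate, and the sum and
difference of two independent uniform centroids are again independent and uniform
modulo $\Lambda$. The corrugation contributes the factor
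\be
 \exp\left[\frac2\hbar\sum_\G V_\G\int_0^{t_c}
 \cos\G\cdot\R_+\,\cos\G\cdot\R_-\,d\tau\right].
 \label{kernel}
\ee
Expanding it shows that the double average $\dl\Phi(\R_+)\Phi(\R_-)\dr$ is a sum
of squares with non-negative coefficients, for any real $\Phi$.

Let $f(\R)=\K\cdot[\R(\tau)-\R(0)]$ and $Q'=\partial Q/\partial\lambda\ge0$. We have
$\cos f(\R)-\cos f(\R')=-2\sin f(\R_+)\sin f(\R_-)$ and
$(\R,Q'\R)-(\R',Q'\R')=4(\R_+,Q'\R_-)$. Hence
\be
 \frac{\partial P}{\partial\lambda}
 =2\,\dl\,\sin f(\R_+)\sin f(\R_-)\,(\R_+,Q'\R_-)\,\dr\ge0 .
 \label{mono}
\ee
The first term in the expansion of (\ref{kernel}) already contributes
$Z[V]^{-2}\partial P_0/\partial\lambda$, with $P_0=e^{-K^2s_0/4}$. The increase is
therefore strict for $T>0$ and $\K\ne0$. The same computation, with
$\cos\G\cdot\R$ in place of the quadratic form, gives
$\partial P/\partial V_\G\ge0$.

The double average is even in each of $\R_\pm$, so
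$P(\K,\tau)^2=\dl\cos2f(\R_+)\dr$ and
$P(2\K,\tau)=\dl\cos2f(\R_+)\cos2f(\R_-)\dr$. The Schwarz inequality gives
$P(2\K,\tau)\ge P(\K,\tau)^4$, as for lattice Gaussians \cite{regev}. Iterating
towards $\K\to0$,
\be
 P(\K,\tau)\ge\exp\left(-\frac12\E f^2\right)\ge e^{-K^2s(\tau)/2}.
 \label{gauss}
\ee

These inequalities have the following consequences:
\begin{itemize}
\item For cosine-type corrugations and any bath spectrum, the windowed
polarization (\ref{window}) is a non-decreasing function of $\lambda$ for every
$\tau\le t_c/2$. It shows a QZE and never an AZE, with tunneling fully included.
As $T\to0$, this applies to windows of any width.
\item For any corrugation, $1-P\le K^2s_0/4\to0$ as $\lambda\to\infty$. By
(\ref{window}), $S$ then collapses onto $\omega=0$, and $I(\K,t)\to1$ for every
$t$. The Zeno limit thus exists also for Ohmic friction.
\end{itemize}

\section{Zeno freezing at zero surface temperature}
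\label{sec4}

We now ask whether a {\it finite} measurement rate can stop the decay. The
adsorbate will be called {\it frozen} if
$\sup_\tau\limsup_{\beta\to\infty}s(\tau)<\infty$. The friction is Ohmic and
lengths are measured in units of $a$, so that
$Q(\nu)=2\pi\alpha(|\nu|+\nu^2/\eta)$. On a flat surface $s$ grows
logarithmically for every $\alpha$, and there is no freezing.

\subsection{Weak friction}
\label{sec41}

Let $\alpha<1$, with $V$ arbitrary. The idea, which goes back to Thouless
\cite{thouless}, is that a jump inserted at a random time gains more entropy than
it costs action. We make this precise with a moment estimate of the kind used for
Gaussian multiplicative chaos \cite{kahane}, with (\ref{gd}) replacing Gaussianity.

Put $w=1/\eta$ and $L=2^Jw\le t_c/12$. Consider paths $\phi$ that rise linearly
from $0$ to $\av$ on $[x_1,x_1+w_1]$ and return linearly to $0$ on
$[x_2,x_2+w_2]$. Here $x_1\in[0,L]$, $x_2\in[3L,4L]$ and $w\le w_i\le L$. Summing
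the Fourier series,
\be
\fl
 (\phi,Q\phi')=\frac{2\pi\alpha}{\eta}(\dot\phi,\dot\phi')
 -2\alpha\int\!\!\!\int\dot\phi(\tau)\cdot\dot\phi'(\tau')
 \ln\left|2\sin\frac{\pi(\tau-\tau')}{t_c}\right|d\tau\,d\tau' .
\ee
The first term is bounded. In the second, $\dot\phi$ has zero integral, and rising
and falling ramps are between $L$ and $5L$ apart. Hence
\be
 (\phi,Q\phi')=2\alpha\sum_{i=1,2}\ln\frac{L}{\max(w_i,w_i',|x_i-x_i'|)}+O(1),
 \label{overlap}
\ee
uniformly in $L$ and $T$.

Take $w_1=w_2=w$ and let an overbar denote the uniform average over $x_1,x_2$.
Define
\be
 D_\phi=e^{(\phi,Q\R)-\frac12(\phi,Q\phi)},\qquad M=\overline{D_\phi}.
\ee
Outside the two ramps, $\phi$ is a lattice vector. The shift $\R\to\R+\phi$
therefore changes $\int V\,d\tau$ by a bounded amount. For any observable $O\ge0$
invariant under lattice translations,
\be
 \overline{\E\,O(\R+\phi)}\le C\,\E[OM].
 \label{shift}
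\ee

Choose $0<r<1$ with $\alpha(1+r)<1$. We claim that $\E M^{1+r}\le C$. Fix $\phi$
and write $M=\sum M_{j_1j_2}$, with $0\le j_i\le J$. The term $M_{j_1j_2}$ collects
the paths $\phi'$ for which
\[
 2^{-j_i-1}L<\max(w,|x_i-x_i'|)\le2^{-j_i}L,\qquad i=1,2 .
\]
These have total weight at most $4\cdot2^{-j}$, where $j=j_1+j_2$. Let $\psi$ have
the same $x_i$ as $\phi$ and widths $2^{-j_i}L$, and put $\xi=(\psi,Q\R)$. By
(\ref{overlap}), the products $(\phi,Q\phi')$, $(\phi,Q\psi)$, $(\phi',Q\psi)$ and
$(\psi,Q\psi)$ all equal $q+O(1)$, with $q=2\alpha j\ln2$. H\"older's inequality and
(\ref{gd}) give
\begin{eqnarray}
 \E[D_\phi M_{j_1j_2}^r]&\le&
 \left(\E[D_\phi M_{j_1j_2}e^{-(1-r)\xi}]\right)^r
 \left(\E[D_\phi e^{r\xi}]\right)^{1-r}\nonumber\\
 &\le&C\left(2^{-j}e^{q(r+r^2/2-1/2)}\right)^r
 \left(e^{q(r+r^2/2)}\right)^{1-r}\nonumber\\
 &=&C\,2^{-jr[1-\alpha(1+r)]}.
\end{eqnarray}
This is summable over $j_1,j_2$. Since $\E M^{1+r}=\overline{\E[D_\phi M^r]}$ and
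$M^r\le\sum M_{j_1j_2}^r$, the claim follows. For $0\le O\le4$, (\ref{shift}) and
H\"older's inequality now yield
\be
 \overline{\E\,O(\R+\phi)}\le C(\E\,O)^{r/(1+r)} .
 \label{abs}
\ee

Every $\phi$ equals $\av$ on $[2L,3L]$ and $0$ on $[5L,6L]$. Let $\Delta$ be the
difference between the time averages of $\R$ over these two intervals. The shift
turns $\Delta$ into $\Delta+\av$, and at least one of these vectors has length
$\ge1/2$. Applying (\ref{abs}) to the indicator of $|\Delta|\ge1/2$ gives
$\Pr(|\Delta|\ge1/2)\ge c$.

Let $\sigma(L)$ be the average of $s(|\tau-\tau'|)$ over $[0,L]^2$. Then
$2[\sigma(2L)-\sigma(L)]$ is the mean-square difference between the averages of $\R$
over two adjacent intervals of length $L$. Our two intervals are three steps apart,
so $\sigma(2L)-\sigma(L)\ge\E|\Delta|^2/18\ge c$. We sum over $J$, use
$s(L)\ge\sigma(L)$ and recall (\ref{s0}). The result is
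\be
 c\ln\eta\tau\le s(\tau)\le C\ln\eta\tau
 \label{deloc}
\ee
for large $\eta\tau$, uniformly in $T$.

The scattering function is treated in the same way. Let $z_1$ and $z_2$ be the
averages of $e^{i\K\cdot\R}$ over the same two intervals, and let
$\Pi(L)=\E|z_1|^2$. The parallelogram identity gives
$\E|z_1-z_2|^2\le36[\Pi(L)-\Pi(2L)]$. The shift multiplies $z_1$ by
$\zeta=e^{i\K\cdot\av}$ and leaves $z_2$ unchanged. Thus, by (\ref{abs}),
\[
\fl
 |\zeta-1|^2\,\Pi(L)\le2\E|\zeta z_1-z_2|^2+2\E|z_1-z_2|^2
 \le C[\Pi(L)-\Pi(2L)]^{r/(1+r)} .
\]
If $\zeta\ne1$, then $\Pi^{-1/r}$ grows by at least a constant each time $L$ is
doubled. Since $P(\K,L)\le\Pi(L)$,
\be
 P(\K,\tau)\le C(\ln\eta\tau)^{-r}\qquad(\K\cdot\av\notin2\pi\mathbb{Z}).
 \label{noelastic}
\ee

\subsection{Strong friction}
\label{sec42}

Now let $V$ have a single, non-degenerate absolute minimum per cell. With $d(\R)$
the distance to $\Lambda$, we may assume
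\be
 c_1d(\R)^2\le V(\R)\le c_2d(\R)^2 .
 \label{wells}
\ee
Fix $\alpha_*>1$ and let $\alpha\ge\alpha_*$. Choose $0<\delta<1/10$ such that
$\bar\alpha=(1-2\delta)(1-3\delta)^2\alpha_*>1$. Let $\cD$ be a finite set of unit
vectors such that every ${\bf x}$ satisfies $\ev\cdot{\bf x}\ge(1-\delta)|{\bf x}|$
for some $\ev\in\cD$.

We use a block renormalization modeled on those for inverse-square percolation and
Ising chains \cite{imbrie,dgt}. The path is unbounded and there is no independent
percolation model to compare with. We therefore carry an exponential moment through
the induction.

\subsubsection*{The cost of a jump.}
Regard the time circle as the boundary of a half-cylinder. To a family of
non-overlapping half-annuli, centered at boundary points $x_i$, associate an {\it arc
functional}
\be
\fl
 Y=\sum_i\int{\bf b}_i(\rho)\cdot[\R(x_i+\rho)-\R(x_i-\rho)]\,d\rho ,\qquad
 \|Y\|^2=\sum_i\int|{\bf b}_i(\rho)|^2\rho\,d\rho .
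\ee
The ${\bf b}_i$ are bounded, and each integral runs over the radii of its annulus.

Let $g$ be a smooth path and $\tilde g$ its bounded harmonic extension. Then
$|g(x+\rho)-g(x-\rho)|^2$ is at most $\pi\rho$ times the integral of
$|\nabla\tilde g|^2$ along the semicircle. Hence
\[
 Y(g)^2\le\pi\|Y\|^2\int|\nabla\tilde g|^2=\pi\|Y\|^2(g,|\nu|g)
 \le\frac{\|Y\|^2}{2\alpha_*}(g,Qg).
\]
Since $\E_0Y^2=\sup_gY(g)^2/(g,Qg)$, (\ref{gd}) gives
\be
 \E\,e^Y\le e^{\|Y\|^2/4\alpha_*}.
 \label{arc}
\ee

\subsubsection*{Good and bad blocks.}
Let $n_0$ be a large integer, depending only on $\alpha_*$, $\delta$ and $\cD$. For
$n\ge n_0$ define
\[
\fl
 \ell_{n_0}=\ell,\quad\ell_{n+1}=2^n\ell_n,\quad
 \delta_n=\delta\,\frac{n-1}{n},\quad
 \alpha_n=(1-2\delta)\alpha_*\frac n{n-1},\quad p_n=8^{-n},
\]
with $\ell$ to be chosen later. Only levels with $2\ell_n\le t_c$ are considered.

An $n$-{\it cell} is a time interval of length $\ell_n$, and an $n$-{\it block} is the
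union of two adjacent $n$-cells. A block is {\it good} if the averages of $\R$ over its
two cells lie within $\delta_n$ of the same lattice point, and {\it bad} otherwise. Two
good blocks sharing a cell have the same lattice point.

We shall prove that
\be
 \E\left[{\bf 1}(\mbox{all blocks of $\cS$ are bad})\,e^Y\right]
 \le p_n^{|\cS|}\,e^{\|Y\|^2/4\alpha_n}.
 \label{ind}
\ee
Here $\cS$ is any family of non-overlapping $n$-blocks. The arc functional $Y$ is
arbitrary, provided its annuli avoid the half-discs having these blocks as diameters.

An $(n+1)$-block consists of $2N$ $n$-cells, with $N=2^n$. Put
$N'=\lfloor N/n^5\rfloor$ and $h=\sum_{k=2}^{N'}1/k$. If the block is bad, at least one
of the following happens:
\begin{itemize}
\item[(i)] It contains two non-overlapping bad $n$-blocks.
\item[(ii)] It contains two adjacent $n$-cells whose averages differ by more than $n^2$.
\item[(iii)] It contains a bad $n$-block whose midpoint $x$ has at least $N'$ cells on
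each side and, for some $\ev\in\cD$,
\be
 Y_x=\sum_{k=2}^{N'}\frac1k\,\ev\cdot(\R_k-\R_{-k})\ge(1-3\delta)h .
 \label{jump}
\ee
Here $\R_{\pm k}$ is the average over the $k$th cell to the right or left of $x$.
\end{itemize}

To see this, suppose that (i) and (ii) fail. Some $n$-block is bad, for otherwise the
large block would be good. Let $x$ be the midpoint of the leftmost one. Only the blocks
formed by the cells $(-1,1)$ and $(1,2)$ can then be bad.

Suppose that one side of $x$ has fewer than $N'$ cells. Then all but at most $N'$ cell
averages lie within $\delta_n$ of one lattice point. The others lie within
$2n^2+3\delta\le3n^2$ of it. Both $(n+1)$-cell averages are thus within
$\delta_n+3n^{-3}\le\delta_{n+1}$ of that point, and the block would be good.

Both sides therefore have at least $N'$ cells. The averages with $k\le-1$ are within
$\delta_n$ of a lattice point $\av_-$, and those with $k\ge2$ are within $\delta_n$ of
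a lattice point $\av_+$. If $\av_+=\av_-$, only cell $1$ is exceptional and the block
would again be good. Hence $|\av_+-\av_-|\ge1$, which gives (\ref{jump}).

\subsubsection*{The induction step.}
Assume (\ref{ind}) at level $n$, and let $\cS$ be a family of $(n+1)$-blocks. We sum
over the choice, for each block, of one alternative together with its positions and
direction.

In case (iii), $Y_x$ is an arc functional with radii between $\ell_n$ and $N'\ell_n$,
and $\|Y_x\|^2\le h$. Its annulus lies inside the half-disc of the large block and
outside that of the bad $n$-block. It thus avoids the annuli of $Y$, those of the other
$Y_x$ and the half-discs of all selected $n$-blocks. We bound the indicator of
(\ref{jump}) by $\exp\{\mu[Y_x-(1-3\delta)h]\}$, with $\mu=2(1-3\delta)\alpha_{n+1}$.

In case (ii), some component of the difference along $\cD$ exceeds $n^2/2$. This
component is an arc functional with $\|\cdot\|^2=1/2$. By (\ref{arc}) and the exponential
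Chebyshev inequality, $k$ prescribed events of this kind have joint probability at most
$e^{-kn^4/2}$.

We separate the events (ii) from the rest by H\"older's inequality, with weights
$\vartheta=n^{-2}$ and $1-\vartheta$. To the rest we apply (\ref{ind}), with the functional
$(Y+\mu\sum Y_x)/(1-\vartheta)$. Note that $(1-\vartheta)\alpha_n=\alpha_{n+1}$ and
$p_n^{1-\vartheta}\le2p_n$. Each block of type (iii) then receives the extra factor
\[
 \exp[-\mu(1-3\delta)h+\mu^2h/4\alpha_{n+1}]\le e^{-\bar\alpha h}.
\]
Summing over the choices gives (\ref{ind}) at level $n+1$, with $p_{n+1}$ replaced by
\be
 8N^2p_n^2+2N|\cD|\,e^{-n^2/2}+4N|\cD|\,p_n\,e^{-\bar\alpha h}.
 \label{rec}
\ee
Now $h=\ln N-O(\ln n)$ and $\bar\alpha>1$, so each term is $o(p_n)$. For $n_0$ large
enough, (\ref{rec}) is below $p_n/8=p_{n+1}$, as required.

\subsubsection*{The first scale.}
It suffices to show that
\be
 \Pr(\mbox{all blocks of $\cS$ are bad})\le\epsilon^{|\cS|},\qquad
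 \epsilon=p_{n_0}^{1/\delta},
 \label{base}
\ee
at level $n_0$. Indeed, H\"older's inequality with weights $\delta$ and $1-\delta$,
together with (\ref{arc}), then gives (\ref{ind}), because
$\alpha_{n_0}\le(1-\delta)\alpha_*$.

For a given block, let $d_1$ be the time average of $d(\R)$ and $d_2$ the double time
average of $|\R(\tau)-\R(\tau')|$. Both cell averages lie within $d_1+3d_2$ of one
lattice point. A bad block therefore has $d_1>\delta/8$ or $d_2>\delta/8$.

In the first case, $\int V\,d\tau\ge2\ell c_1\delta^2/64$ over the block. By
(\ref{chess}), this happens in $k$ given blocks with probability at most $\epsilon_1^k$,
where
\be
 \epsilon_1=\exp[-2\ell(c_1\delta^2/64-F)/\hbar].
\ee
To bound $F$, replace $V$ by the larger potential $c_2|\R|^2$ and do the Gaussian
integrals. The centroid contributes $O(\beta^{-1}\ln\beta)$, and
\be
 \limsup_{\beta\to\infty}F\le F_*=\frac\hbar\pi\int_0^\infty
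 \ln\left(1+\frac{2c_2/m}{\nu^2+\eta\nu}\right)d\nu\le\hbar\sqrt{2c_2/m}.
\ee
Note that $F_*\to0$ as $\eta\to\infty$.

For the second case, choose two times and a vector $\ev\in\cD$ in each of $k$ blocks. The
sum of the increments $\ev\cdot[\R(\tau)-\R(\tau')]$ can be written as $(\chi,\dot\R)$.
Here $\chi$ is a step function with $|\chi|\le1$, at most $2k$ jumps and support of length
at most $2k\ell$. Since $\nu^2/Q(\nu)\le(\hbar/2m)\sqrt{|\nu|/\eta}$,
\be
\fl
 \E_0(\chi,\dot\R)^2\le\frac{C\hbar}{m\sqrt\eta}\int_0^\infty\frac{dy}{y^{3/2}}
 \int_0^{t_c}|\chi(\tau+y)-\chi(\tau)|^2d\tau
 \le Ck\,\frac\hbar m\sqrt{\frac\ell\eta},
\ee
because the inner integral is at most $8k\min(y,2\ell)$. We apply Jensen's inequality to the
time averages in $\E\exp(\mu'\sum d_2)$, use $|{\bf x}|\le2\max_{\cD}\ev\cdot{\bf x}$ and
(\ref{gd}), and optimize over $\mu'$. The joint probability is then at most $\epsilon_2^k$,
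where
\be
 \epsilon_2=|\cD|\exp\left[-c\,(m/\hbar)\sqrt{\eta/\ell}\,\right]
\ee
and $c$ depends only on $\delta$.

Summing over the two cases for each block and using the Schwarz inequality, the probability
in (\ref{base}) is at most $(\sqrt{\epsilon_1}+\sqrt{\epsilon_2})^{|\cS|}$. Write $V=V_0U$
with $U$ fixed, so that $c_1,c_2\propto V_0$. Then (\ref{base}) holds at all low enough
temperatures in two situations:
\begin{itemize}
\item {\it Deep corrugation.} Take $\ell$ so small that $\epsilon_2\le\epsilon/4$ for all
$\alpha\ge\alpha_*$. Then take $V_0$ large. Since $F_*=O(\sqrt{V_0})$, we get
$\epsilon_1\le\epsilon/4$.
\item {\it Large friction.} For given $V_0$, take $\ell$ so large that
$\epsilon_1\le\epsilon/4$ whenever $F\le c_1\delta^2/128$. Then take $\eta$ large, so that
$F_*$ and $\epsilon_2$ are small enough.
\end{itemize}

\subsubsection*{Bounded displacement.}
Divide a cell of the highest level into nested cells of the lower levels. Let $\av_n(\tau)$ be
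a lattice point nearest to the average of $\R$ over the $n$-cell containing $\tau$. If all the
$n$-blocks within the $(n+1)$-cell containing $\tau$ are good, then $\av_{n+1}=\av_n$. By
(\ref{ind}) with $Y=0$,
\[
 \Pr(\av_{n+1}\ne\av_n)\le2^np_n=4^{-n}.
\]
By (\ref{gd}) and (\ref{s0}),
$(\E|\av_{n+1}-\av_n|^4)^{1/4}\le C[1+\sqrt{s_0(\ell_{n+1})}\,]\le Cn$. The Schwarz inequality
then gives $(\E|\av_{n+1}-\av_n|^2)^{1/2}\le Cn2^{-n/2}$, which is summable. Also,
$\E|\R(\tau)-\av_{n_0}(\tau)|^2\le C$.

Hence $\R(\tau)$ stays at a bounded mean-square distance from one lattice point throughout the
highest cell. The length of this cell diverges as $T\to0$, and so
\be
 s_\infty=\sup_\tau\,\limsup_{\beta\to\infty}s(\tau)<\infty .
 \label{frozen}
\ee

\subsection{The freezing threshold}

Collecting (\ref{mono}), (\ref{gauss}), (\ref{deloc}), (\ref{noelastic}) and (\ref{frozen}), we
reach the following conclusions for Ohmic friction at zero temperature:
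\begin{itemize}
\item If $\alpha<1$, the adsorbate is not frozen, whatever the shape and height of the periodic
potential. Its mean-square displacement $s$ grows logarithmically, and there is no elastic line
for $\K\cdot\av\notin2\pi\mathbb{Z}$.
\item Let $V=V_0U$ satisfy (\ref{wells}). For each $V_0>0$, the adsorbate is frozen at all
sufficiently large $\alpha$. For each $\alpha_*>1$, it is frozen at all $\alpha\ge\alpha_*$ once
$V_0$ is sufficiently large.
\item If $V$ is also cosine-type, $s$ is non-increasing in $\lambda$ and $V_0$. There is then a
single threshold $\alpha_c(V_0)$, non-increasing in $V_0$, with
\be
 1\le\alpha_c(V_0)<\infty,\qquad\lim_{V_0\to\infty}\alpha_c(V_0)=1 .
 \label{main}
\ee
Above it, an elastic line of weight at least $e^{-K^2s_\infty/2}$ is present for every $\K$.
\end{itemize}

\section{Conclusions}
\label{sec5}

Within the two-bath model, the two effects belong to different regimes. The broadening with
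coverage at high temperatures has a classical counterpart, limited by (\ref{slope}). Averaged over
windows up to the coherence time, the polarization on a cosine-type surface shows only the QZE.
At zero temperature the QZE becomes complete at a finite friction, and for deep corrugations
this happens at $\gamma+\lambda=2\pi\hbar/ma^2$. The lower bound in (\ref{main}) also excludes
any bending of the Schmid boundary into the region $\alpha<1$ for the model (\ref{weight}) with
Ohmic friction.

Several questions remain open. First, we have not proved that $\alpha_c=1$ at finite $V_0$, as
expected for the square lattice \cite{schmid,paris}, and the point $\alpha=1$ itself is not
covered. For the triangular lattice a larger threshold is predicted at weak corrugation
\cite{yi}, so the limit in (\ref{main}) should be needed in general. Second, the monotonicity
(\ref{mono}) concerns the windowed polarization and uses the sign of the $V_\G$. It does not exclude
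a quantum AZE for other potentials, or at times longer than $t_c$. Third, the collisions have been
represented by a harmonic bath, and an extension to explicit lateral interactions would require
new ideas.

\end{document}
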